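# A short proof of the Aloui–Khenissi–Vodev resolvent estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aloui, Khenissi and Vodev proved a resolvent estimate with a $\log^2$ loss for the operator $-\Delta_D+ia(-\Delta_D)^{1/2}a$ in a domain with undamped trapped rays. We give a one-page proof from the same exterior scattering estimate that they use. Their fractional Sobolev and commutator estimates are replaced by the expansion of a single square, and the hypotheses on $a$ are weakened. Two supplements give short proofs of their smoothing and decay theorems and remove one logarithm when the damping avoids the convex hull of the obstacles.

## 1. Introduction

### Setting and main theorem

Let $\Theta=\Theta_1\cup\dots\cup\Theta_N\subset\mathbb R^d$ be a union of disjoint compact strictly convex bodies with smooth boundaries. We assume Ikawa's conditions, as in [AKV, Bu]:

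- $\operatorname{conv}(\Theta_i\cup\Theta_j)\cap\Theta_k=\emptyset$ for distinct $i,j,k$.
- If $N>2$, then $\kappa L>N$. Here $\kappa$ is the infimum of the principal curvatures and $L$ is the least distance between two bodies.

Let $B\supset\Theta$ be a bounded smooth domain such that $\Omega=B\setminus\Theta$ is connected. Let $P=-\Delta$ on $L^2(\Omega)$, with domain $D(P)=H^2\cap H^1_0$, and let $\Lambda=P^{1/2}$. Thus $\Lambda$ is self-adjoint and positive, and
$$\|\Lambda g\|=\|\nabla g\|\qquad(g\in H^1_0(\Omega)).$$
For a real function $a$, put
$$A=P+i\,a\Lambda a,\qquad D(A)=D(P).$$
Unmarked norms are $L^2$ norms or $L^2$ operator norms, and $\langle\tau\rangle=(1+|\tau|^2)^{1/2}$. Implicit constants do not depend on the spectral parameter or on the functions being estimated.

**Theorem 1.** *Suppose that $a\in C^2(\overline\Omega;\mathbb R)$ has no zero on $\partial B$. Then there are $\sigma_0,C>0$ such that, for $|\operatorname{Im}\tau|<\sigma_0$, the operator $A-\tau$ is invertible and*
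$$\|(A-\tau)^{-1}\|\le C\langle\tau\rangle^{-1/2}\log^2(2+|\tau|).\tag{1}$$

This contains the main theorem of [AKV] (Theorem 1 there). That theorem assumes that $a$ is smooth, is supported in a thin collar of $\partial B$, and equals a nonzero constant near $\partial B$. The logarithm is printed there as $\log\langle\tau\rangle$. Since this vanishes at $\tau=0$, it must be read as in (1).

### Previous work

Aloui [Al] proved smoothing for $e^{itA}$ under the geometric control condition. Aloui, Khenissi and Vodev [AKV] proved (1) and deduced that this condition is not necessary. Theirs is the only proof of (1) that I know.

The later papers [AKR, KR] prove related estimates on unbounded domains under geometric control. There are also abstract results that turn control estimates into damped resolvent estimates: see [LL, Proposition 2.2], and [KW] for second order equations with unbounded damping. These take a control estimate as a hypothesis.

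The proof in [AKV] cuts off a solution $u$ of $(A-\lambda^2)u=f$ and applies an exterior resolvent estimate, in the spirit of Burq and Zworski [BZ]. The resulting errors involve $\|au\|_{H^1}$ and $\lambda\|au\|$, while dissipation controls only $\|au\|_{H^{1/2}}$. Most of that proof is spent bridging this gap with two lemmas:

- The first applies $\Lambda^s\psi$ to the equation, for a cutoff $\psi$, and commutes it with $P$ and $a\Lambda a$. A bootstrap then compares $\|\psi u\|_{H^{s+1}}$ with $\lambda\|\psi u\|_{H^s}$.
- The second interpolates between $H^{1/2}$ and $H^{3/2}$.

### What is new

We keep the cutoff and the dissipation identity. We replace both lemmas by the identity
$$\|\nabla g\|^2+\lambda^2\|g\|^2=2\lambda\langle\Lambda g,g\rangle+\|(\Lambda-\lambda)g\|^2,\qquad g=au.$$
The left side contains both errors. The first term on the right is the dissipation. The last term is $O(\|u\|^2)$, by the Leibniz rule and the factorization $P-\lambda^2=(\Lambda+\lambda)(\Lambda-\lambda)$.

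The proof of Theorem 1 therefore needs no fractional Sobolev estimate, no interpolation, and no commutator with a nonlocal operator. This is also why $a$ need not be smooth or constant near the boundary.

Section 2 contains the whole proof, including low frequencies and the passage to a strip. Sections 3 and 4 are supplements and are not used in it. Section 3 recovers the two applications in [AKV]. Section 4 improves $\log^2$ to $\log$ when $\operatorname{supp}a$ does not meet $\operatorname{conv}\Theta$.

### The exterior estimate

Apart from textbook facts, the proof uses one published result, the same one used in [AKV]. It is due to Burq and rests on Ikawa's work [Ik]; for $d=2$ see also [Va]. Let $P_e$ be the operator $-\Delta$ on $\mathbb R^d\setminus\Theta$ with Dirichlet conditions.

**Exterior estimate** ([Bu, Proposition 4.8]). *For each $\psi\in C_c^\infty(\mathbb R^d)$ there are $C,\lambda_0,\eta_0>0$ such that*
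$$\|\psi(P_e-\lambda^2\pm i\eta)^{-1}\psi\|\le C\,\frac{\log\lambda}{\lambda}\qquad(\lambda\ge\lambda_0,\ 0<\eta\le\eta_0).\tag{2}$$

This estimate involves neither the damping nor the wall $\partial B$, and we do not reprove it.

Take $\psi=1$ on $\overline B$. If $w\in D(P_e)$ is supported in $\overline B$, then $w=\psi(P_e-z)^{-1}\psi(P_e-z)w$ for $z=\lambda^2+i\eta$. Letting $\eta\to0$ gives
$$\lambda\|w\|\lesssim\log\lambda\,\|(P_e-\lambda^2)w\|.\tag{3}$$

## 2. Proof of Theorem 1

Let $\lambda$ be large and let $u\in D(P)$ with $\|u\|=1$. Put
$$f=(A-\lambda^2)u,\qquad g=au\in D(P).$$
We first show that
$$\|f\|\gtrsim\lambda/\log^2\lambda.\tag{4}$$
We may assume $\|f\|\le\lambda$, since otherwise (4) holds.

**Step 1: the damped part.** Take real and imaginary parts in
$$\langle f,u\rangle=\|\nabla u\|^2-\lambda^2+i\langle\Lambda g,g\rangle.$$
This gives $\|\nabla u\|\le2\lambda$ and $\langle\Lambda g,g\rangle\le\|f\|$. In particular $\|\Lambda g\|=\|\nabla(au)\|\lesssim\lambda$. By the Leibniz rule,
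$$(\Lambda+\lambda)(\Lambda-\lambda)g=(P-\lambda^2)(au)=af-ia^2\Lambda g-2\nabla a\cdot\nabla u-(\Delta a)u.$$
Each term on the right has norm $O(\lambda)$. Since $\|(\Lambda+\lambda)^{-1}\|\le1/\lambda$, we get $\|(\Lambda-\lambda)g\|\lesssim1$. Expanding the square of this norm gives
$$E^2:=\|\nabla g\|^2+\lambda^2\|g\|^2=2\lambda\langle\Lambda g,g\rangle+\|(\Lambda-\lambda)g\|^2\lesssim\lambda\|f\|+1.\tag{5}$$

**Step 2: the rest of $u$.** The set $\Theta\cup\{x\in\overline\Omega:a(x)=0\}$ is a compact subset of $B$. Fix $\chi\in C_c^\infty(B)$ equal to $1$ near it. The function $w=\chi u$, extended by zero, lies in $D(P_e)$ and satisfies
$$(P_e-\lambda^2)w=\chi f-r,\qquad r=i\chi a\Lambda g+2\nabla\chi\cdot\nabla u+(\Delta\chi)u.\tag{6}$$
On $\overline\Omega\cap\operatorname{supp}(1-\chi)$ the function $|a|$ has a positive lower bound. There $u=g/a$, so $|u|\lesssim|g|$ and $|\nabla u|\lesssim|\nabla g|+|g|$. Since also $\|\Lambda g\|\le E$, we obtain
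$$\|r\|+\lambda\|u-w\|\lesssim E.\tag{7}$$
By (3), (6) and (7),
$$\lambda\le\lambda\|w\|+\lambda\|u-w\|\lesssim\log\lambda\,(\|f\|+E).$$
Square this, and use (5) and $\|f\|^2\le\lambda\|f\|$:
$$\lambda^2\le C\log^2\lambda\,(\lambda\|f\|+1).$$
For large $\lambda$ we have $C\log^2\lambda\le\lambda^2/2$, and (4) follows.

**Step 3: the whole strip.** The map $a\Lambda a$ is bounded from $H^1_0$ to $L^2$, hence compact from $D(P)$ to $L^2$. So $A-\tau$ is Fredholm of index zero.

Suppose $Au=\tau u$ with $\tau$ real. Pairing with $u$ and taking imaginary parts gives $\langle\Lambda au,au\rangle=0$, so $au=0$. Then $-\Delta u=\tau u$, so $u$ is real analytic in the connected set $\Omega$. It vanishes near $\partial B$, hence everywhere. Thus $R(\tau)=(A-\tau)^{-1}$ exists for every real $\tau$, and it is continuous in $\tau$.

The bound (1) holds for large positive $\tau$ by (4). It holds for $\tau\le-1$ because $\operatorname{Re}\langle(A-\tau)u,u\rangle\ge|\tau|\|u\|^2$. It holds on the remaining compact interval by continuity.

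In particular $K=\sup_{t\in\mathbb R}\|R(t)\|$ is finite. For $|\sigma|<\sigma_0:=1/(2K)$, the Neumann series shows that $R(t+i\sigma)$ exists and has norm at most $2\|R(t)\|$. The right sides of (1) at $t$ and at $t+i\sigma$ are comparable, so (1) holds in the strip. ∎

## 3. Supplement: smoothing and decay

We recover Theorems 2 and 3 of [AKV]. To change the Sobolev index we use powers of $A$ instead of powers of $P$, so again no commutators arise. Let $H^s_D$, $s\in\mathbb R$, be the Hilbert scale with norms $\|\Lambda^su\|$.

**Corollary 2.** *In addition to the hypotheses of Theorem 1, let $a$ be smooth and locally constant near $\partial\Omega$, as it is in [AKV]. Let $s\in\mathbb R$ and $\varepsilon>0$.*

1. *There is $\alpha>0$ such that $\|e^{itA}\|\lesssim e^{-\alpha t}$ for $t\ge0$.*
2. *Uniformly in $T>0$,*
$$\Big\|\int_0^te^{i(t-t')A}F(t')\,dt'\Big\|_{L^2(0,T;H_D^{s+1-\varepsilon})}\lesssim\|F\|_{L^2(0,T;H_D^s)}.$$
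3. *If $v_0\in H^s_D$, then $e^{itA}v_0\in C^\infty((0,\infty)\times\Omega)$.*

*Proof.* The operator $iA$ is dissipative and invertible, so it generates a contraction semigroup. By the Gearhart–Prüss theorem [Pr], a bounded $C_0$-semigroup on a Hilbert space decays exponentially if the resolvent of its generator exists and is bounded on $i\mathbb R$. This gives assertion 1.

For integers $k\ge0$, multiplication by $a$ is bounded on
$$H^{2k}_D=\{u\in H^{2k}:\Delta^ju|_{\partial\Omega}=0\text{ for }0\le j<k\}.$$
By duality and interpolation it is bounded on every $H^s_D$. So $A:H^{s+2}_D\to H^s_D$ is a compact perturbation of the isomorphism $P$. If $Au=0$, then iterating $u=-iP^{-1}a\Lambda au$ gives $u\in D(P)$, and so $u=0$. Hence $A^k:H_D^{s+2k}\to H_D^s$ is an isomorphism for every $k\in\mathbb Z$.

These isomorphisms commute with $R(\tau)$ and $e^{itA}$. A bound $L^2\to H^\theta_D$ for either operator therefore gives the same bound $H_D^s\to H_D^{s+\theta}$, up to a constant. This holds first for $s\in2\mathbb Z$, and then for all $s$ by interpolation. In particular, $e^{itA}$ decays exponentially on $H^s_D$.

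For real $\tau$ and $u=R(\tau)f$ we have $\|\Lambda u\|^2\le|\tau|\|u\|^2+\|f\|\|u\|$. Together with (1) and interpolation, this gives
$$\|R(\tau)\|_{H^s_D\to H_D^{s+\theta}}\lesssim\langle\tau\rangle^{-(1-\theta)/2}\log^2(2+|\tau|),\qquad0\le\theta\le1.\tag{8}$$

The Fourier transform of $1_{t>0}\,t^ke^{itA}$ is $k!\,(iR(\tau))^{k+1}$. For assertion 2 we may assume $\varepsilon\le1$. Extend $F$ by zero and apply Plancherel's theorem, with $k=0$ and with $\theta=1-\varepsilon$ in (8).

For assertion 3, apply (8) $k+1$ times with $\theta=1/2$. It shows that $R(\tau)^{k+1}v_0$ is $O(\langle\tau\rangle^{-(k+1)/5})$ in $H_D^{s+(k+1)/2}$. Since $k$ is arbitrary, Fourier inversion gives $e^{itA}v_0\in C^m((0,\infty);H^m_D)$ for every $m$. ∎

## 4. Supplement: removing one logarithm

**Theorem 3.** *In addition to the hypotheses of Theorem 1, suppose that $S=\operatorname{supp}a$ is disjoint from $\operatorname{conv}\Theta$. Then (1) holds with $\log$ in place of $\log^2$.*

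In the setting of [AKV], this applies whenever $B\supset\operatorname{conv}\Theta$ and the collar is thin enough. In particular it covers every convex $B$.

The idea is that only the square root of the loss appears when one cutoff avoids the trapped set. This is known from Burq and Zworski [BZ] and Datchev and Vasy [DV], and it was applied to damped waves in [CSVW]. Here we prove the required form with a one-dimensional multiplier of Morawetz type.

Write $\ell=\log\lambda$. Fix an open ball $U\supset\overline B$, take $\psi=1$ on $U$ in (2), and set $z=\lambda^2+i\eta_0$.

**Lemma 4.** *For large $\lambda$, we have $\|1_S(P_e-z)^{-1}1_\Omega\|\lesssim\sqrt\ell/\lambda$.*

*Proof.* Let $h\in L^2(\Omega)$ with $\|h\|=1$, extended by zero, and let $v=(P_e-z)^{-1}h$. Unmarked norms and integrals in this proof are over $\mathbb R^d\setminus\Theta$.

By (2), $\|v\|_{L^2(U\setminus\Theta)}\lesssim\ell/\lambda$. Hence $\|\nabla v\|^2-z\|v\|^2=\langle h,v\rangle=O(\ell/\lambda)$. Taking the imaginary part and then the real part gives
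$$\|v\|^2\lesssim\ell/\lambda,\qquad\|\nabla v\|^2\lesssim\lambda\ell.\tag{9}$$
For a fixed real $\phi\in C_c^\infty(U)$, pairing the equation with $\phi^2v$ gives
$$\|\nabla(\phi v)\|^2-\lambda^2\|\phi v\|^2=\operatorname{Re}\langle h,\phi^2v\rangle+\|v\nabla\phi\|^2=O(1).\tag{10}$$
Choosing $\phi=1$ on $B$, we get $\|\nabla v\|_{L^2(\Omega)}\lesssim\ell$.

Suppose now that $\Theta\subset\{x\cdot\omega<c\}$, where $|\omega|=1$. Let $\beta(t)=e^{-1/(t-c)}$ for $t>c$ and $\beta(t)=0$ otherwise. Put
$$Mv=2\beta\,\partial_\omega v+\beta'v,$$
where $\beta$ and its derivatives are evaluated at $x\cdot\omega$. These coefficients are bounded and vanish near $\Theta$, and $v\in H^2$. Integration by parts therefore gives
$$\operatorname{Re}\langle v,Mv\rangle=0,\qquad\operatorname{Re}\langle-\Delta v,Mv\rangle=2\int\beta'|\partial_\omega v|^2-\frac12\int\beta'''|v|^2.$$
Substitute $-\Delta v=h+zv$. By (9) and the bound on $\|\nabla v\|_{L^2(\Omega)}$,
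$$\int\beta'|\partial_\omega v|^2\lesssim\|Mv\|_{L^2(\Omega)}+\|v\|\,\|Mv\|+\|v\|^2\lesssim\ell.\tag{11}$$

Let $x_0\notin\operatorname{conv}\Theta$. The unit vectors $\omega$ with $x_0\cdot\omega>\max_{x\in\Theta}x\cdot\omega$ form a nonempty open subset of the sphere, so they include a basis of $\mathbb R^d$. Apply (11) to each vector of this basis, with $c$ strictly between these two numbers. Since $\beta'>0$ on $(c,\infty)$, the integral of $|\nabla v|^2$ over a fixed neighbourhood of $x_0$ is $O(\ell)$. The same then holds over any compact set disjoint from $\operatorname{conv}\Theta$.

Finally, use (10) with $\phi\in C_c^\infty(U\setminus\operatorname{conv}\Theta)$ equal to $1$ on $S$. It gives $\lambda^2\|v\|_{L^2(S)}^2\lesssim\ell$. ∎

*Proof of Theorem 3.* Keep the notation of Steps 1 and 2. We show that $\|f\|\gtrsim\lambda/\ell$, and may again assume $\|f\|\le\lambda$. By (6),
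$$(P_e-\bar z)w=(\chi f+i\eta_0w)-r,$$
and $r$ is supported in $S$. Apply (2) to the term in parentheses and the adjoint of the estimate in Lemma 4 to $r$. With (7), this gives
$$\lambda\lesssim\ell(\|f\|+1)+\sqrt\ell\,E.$$
Square, use (5), and put $y=\ell\|f\|/\lambda$. The result is
$$1\lesssim y^2+y+\ell^2/\lambda^2.$$
Hence $y\gtrsim1$ for large $\lambda$. Step 3 applies unchanged. ∎
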